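\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Stationary measures of the voter model on dynamical percolation on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the voter model on dynamical percolation, one voter can copy another only when a short path of open edges joins them, and the edges open and close at random. The extremal stationary measures of this process were known on $\Z^d$. We determine them on every connected, locally finite graph, for every range, speed and positive edge density, with no assumption on the collisions or the tail $\sigma$-algebra of the dual walk. They are in bijection with a set of harmonic functions of the random walk on dynamical percolation. On transitive graphs of subexponential growth, this gives consensus in the recurrent case and a one-parameter family in the transient case. We also construct a graph on which the classical voter model has only consensus equilibria, while dynamical percolation creates coexistence.
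\end{abstract}

\section{Introduction}

The voter model on a connected, locally finite graph $G=(V,E)$ describes a population in which each vertex holds the opinion $0$ or $1$ and, at rate $1$, takes over the opinion of a uniformly chosen neighbour. It goes back to Clifford and Sudbury \cite{CS} and to Holley and Liggett \cite{HL}. The latter found all of its extremal stationary measures; see \cite[Section V.1]{Lig}. These are indexed by the harmonic functions $V\to[0,1]$ whose limit along a simple random walk is $0$ or $1$ whenever the walk meets an independent copy at arbitrarily large times. In particular:
\begin{itemize}
\item[\textbf{(A)}] if two independent walks meet almost surely, the two consensus measures are the only extremal ones;
\item[\textbf{(B)}] if they almost surely stop meeting, and all bounded harmonic functions are constant, there is exactly one extremal measure of each density $\alpha\in[0,1]$.
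\end{itemize}

We prove the analogue of the full Holley--Liggett theorem when the graph is subject to dynamical percolation \cite{HPS}. Fix $p\in(0,1]$, $\vv>0$ and $R\in\N$. Each edge is refreshed at rate $\vv$, and then becomes open with probability $p$ and closed otherwise. The configuration at time $t$ is $\zeta_t\in\Omega_{\mathrm{edge}}=\{0,1\}^E$, and the Bernoulli($p$) product measure $\pi$ is reversible. Let $B(x,R)$ be the ball of radius $R$ around $x$, and let $E(x,R)$ be the set of edges with an endpoint in $B(x,R-1)$. At rate $1$, the voter at $x$ picks $y\in B(x,R)\setminus\{x\}$ uniformly, and copies $y$ if open edges of $E(x,R)$ connect $x$ to $y$. This defines a Markov process $M_t=(\eta_t,\zeta_t)$. We write $\mathcal I_e$ for the set of its extremal stationary measures. (For $p=0$ no opinion ever changes, so we exclude this value.)

On $\Z^d$ this is the model of Astoquillca \cite[Theorem 1.3]{Ast}. By that theorem, $\mathcal I_e$ consists of the two consensus measures if $d\le2$, a case attributed there to Halberstam and Hutchcroft \cite{HH}, and is a one-parameter family if $d\ge3$.

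Our result is stated in terms of the \emph{random walk on dynamical percolation} $(X_t)$. At rate $1$ this walk picks a vertex by the same rule as a voter, and jumps there under the same condition. Its law is $\Prob_x^\zeta$ when $(X_0,\zeta_0)=(x,\zeta)$, and $\Prob_x$ when $X_0=x$ and $\zeta_0\sim\pi$. Put $q_t(x,y)=\Prob_x(X_t=y)$, and let $q^\omega_t(x,y)$ be the same probability conditioned on the whole trajectory $\omega$ of the environment.

Let $\Har$ be the set of measurable functions $\alpha:V\times\Omega_{\mathrm{edge}}\to[0,1]$, taken modulo $\pi$-null sets, such that
\[
\E_x^\zeta[\alpha(X_t,\zeta_t)]=\alpha(x,\zeta)\quad\text{for all }x\in V,\ t\ge0\text{ and $\pi$-almost all }\zeta .
\]
For $\alpha\in\Har$ put $\bar\alpha(x)=\int\alpha(x,\zeta)\,\pi(\mathrm d\zeta)$, and let $\alpha_\infty(X)$ be the $L^2(\Prob_x)$-limit of the bounded martingale $\alpha(X_t,\zeta_t)$. Under $\Prob_{x,x'}$, two walks $X,X'$ start from $x,x'$ and move in one stationary environment, independently given that environment. Define
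\begin{align*}
\mathcal E&=\{X_t=X'_t\text{ for arbitrarily large }t\},\\
\Har^*&=\{\alpha\in\Har:\ \alpha_\infty(X)=\alpha_\infty(X')\in\{0,1\}\ \ \Prob_{x,x'}\text{-a.s. on }\mathcal E,\text{ for all }x,x'\}.
\end{align*}
For $f:V\to[0,1]$, let $\pi^{\mathrm{site}}_f$ be the product measure on $\{0,1\}^V$ with densities $f(x)$.

\begin{theorem}\label{main}
Let $G$ be any connected, locally finite graph, and let $p\in(0,1]$, $\vv>0$ and $R\in\N$.
\begin{enumerate}
\item For $\alpha\in\Har$, the law of the process started from $\pi^{\mathrm{site}}_{\bar\alpha}\otimes\pi$ converges weakly to a stationary measure $\mu_\alpha$, which satisfies $\mu_\alpha(\eta(x)=1\mid\zeta)=\alpha(x,\zeta)$.
\item $\mathcal I_e=\{\mu_\alpha:\alpha\in\Har^*\}$.
\item Let $\alpha\in\Har^*$, and let $\eta\sim\nu$ be independent of the environment. The law of the process started from $\nu\otimes\pi$ converges weakly to $\mu_\alpha$ if and only if, for every $x$,
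\begin{equation}\label{attr}
\sum_y q_t^\omega(x,y)\big(\eta(y)-\bar\alpha(y)\big)\xrightarrow{t\to\infty}0\quad\text{in probability}.
\end{equation}
\end{enumerate}
\end{theorem}

Thus distinct $\alpha$ give distinct measures, and an extremal stationary measure is determined by its density profile $\bar\alpha$. The proof works equally when $y$ is drawn from an arbitrary stochastic matrix and the condition for copying is an arbitrary event of $\Omega_{\mathrm{edge}}$, local or not. When degrees are bounded, the functions $\bar\alpha$ are exactly the $[0,1]$-valued harmonic functions of a Markov chain on $V$ (Lemma \ref{K}).

The next two theorems make the classification explicit. A number $\alpha\in[0,1]$ is identified with a constant function, so $\mu_0$ and $\mu_1$ are the consensus measures. Recurrence and transience refer to simple random walk on $G$.

\begin{theorem}\label{trans}
Let $G$ be vertex-transitive, and let $p\in(0,1]$, $\vv>0$ and $R\in\N$.
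\begin{enumerate}
\item If $G$ is recurrent, then $\mathcal I_e=\{\mu_0,\mu_1\}$.
\item If $G$ is transient and has subexponential growth, then $\mathcal I_e=\{\mu_\alpha:\alpha\in[0,1]\}$.
\item If $G$ is transient and unimodular (for instance, a transient Cayley graph), then $\mathcal I_e=\{\mu_\alpha:\alpha\in\Har\}$. If $G$ is also nonamenable, $\Har$ contains non-constant functions.
\end{enumerate}
\end{theorem}

The first two parts contain the classification on $\Z^d$. For range one, no symmetry is needed.

\begin{theorem}\label{rangeone}
Let $R=1$, $p\in(0,1]$ and $\vv>0$.
\begin{enumerate}
\item If $G$ is recurrent, then $\Har$ consists of constants. Hence $\mathcal I_e=\{\mu_\alpha:\alpha\in[0,1]\}$ if $\Prob_{x,x'}(\mathcal E)=0$ for all $x,x'$, and $\mathcal I_e=\{\mu_0,\mu_1\}$ otherwise.
\item If $G$ is transient and has bounded degrees, then $\mathcal I_e=\{\mu_\alpha:\alpha\in\Har\}$.
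\end{enumerate}
\end{theorem}

One might hope to replace the walk in Theorem \ref{main} by simple random walk, as can be done for the voter model with stirring in \cite[Theorem 1.1]{Ast}. This is impossible: already \textbf{(A)} fails.

\begin{proposition}\label{example}
There is a connected, locally finite graph on which two independent simple random walks meet almost surely, and on which, for $R=1$ and all $p\in(0,1)$ and $\vv>0$, the process $(M_t)$ has a stationary measure that is not a mixture of $\mu_0$ and $\mu_1$.
\end{proposition}

\subsection{Related work}
The closest earlier result is \cite[Theorem 1.3]{Ast}. Its proof for $d\ge3$ separates the dual walks, gives each its own environment, and applies the Hewitt--Savage law at regeneration times. On a general graph the walks need not separate and there is no zero-one law. We instead condition on the whole environment, which makes the walks independent until they meet. The harmonic functions that then appear depend on time and on $\omega$, and the main task is to control this dependence. Such quenched harmonic functions were studied for random walks on groups in \cite{KKR}.

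Astoquillca and Valesin \cite{AV} treat arbitrary graphs for a model in which the edges carry evolving signs. There the dual trajectories do not depend on the environment, and the stationary measure is unique.

Several ideas in Sections \ref{sec5} and \ref{sec6} come from earlier papers. Regeneration times are due to Peres, Stauffer and Steif \cite{PSS}, and the comparison with walks in separate environments is used in \cite{Ast}. Hermon and Sousi \cite{HS} compare the walk with simple random walk on general finite graphs. Last-collision arguments appear in \cite{HP,HH}. Our example follows the spirit of Benjamini's construction \cite{Ben}, in which a local bias changes the typical trajectories.

\subsection{Organization}
Section \ref{sec2} sets up duality. Section \ref{sec3} contains the two estimates on which the classification rests, and Section \ref{sec4} proves Theorem \ref{main}. Theorems \ref{trans} and \ref{rangeone} are proved in Section \ref{sec5}, and Proposition \ref{example} in Section \ref{sec6}.

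\section{Background on the model}\label{sec2}

For $f:V\to[0,1]$ and finite $A\subseteq V$, write $f[A]=\prod_{x\in A}f(x)$. The semigroup of $(M_t)$ is $S(t)$. Positive constants $c,C$ may depend on the graph and the parameters, and may change from line to line.

\subsection{Graphical construction}
Sections \ref{sec2}--\ref{sec4} use only the following description. We are given a stochastic matrix $Q$ on $V$ and measurable maps $a(x,y,\cdot):\Omega_{\mathrm{edge}}\to\{0,1\}$. Each vertex $x$ has a Poisson clock of rate $1$. When it rings at time $t$, the vertex makes an \emph{attempt}: it draws $y$ from $Q(x,\cdot)$, and copies $y$ if $a(x,y,\zeta_t)=1$.

The \emph{ancestral line} of $(x,t)$ runs backwards in time from $x$, and moves from $z$ to $y$ whenever $z$ copies $y$. The attempts along a line form a Poisson process $\mathcal T$ of rate $1$, and their candidates can be generated from a sequence $\xi$ of independent uniform variables. The pair $(\mathcal T,\xi)$ is independent of the environment. In particular the lines do not explode, and they determine the process.

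Every stationary measure has edge marginal $\pi$. We only consider processes with this marginal, so we may take $\omega=(\zeta_t)_{t\in\R}$ to be a two-sided stationary dynamical percolation. Put
\[
\F_r=\sigma(M_u:u\le r),\qquad \G_r=\F_r\vee\sigma(\omega),
\]
both completed. The environment does not depend on the opinions, so
\begin{equation}\label{markov}
(\zeta_u)_{u\ge r}\text{ and }\F_r\text{ are conditionally independent given }\zeta_r .
\end{equation}

\subsection{Duality}
For $r\le t$, let $q^\omega_{t,r}(A,B)$ be the probability, given $\omega$, that the lines from $A\times\{t\}$ occupy the set $B$ at time $r$. It depends only on $(\zeta_u)_{r\le u\le t}$. The construction gives
\begin{equation}\label{dual}
\E\big[\eta_t[A]\mid\G_r\big]=\sum_B q^\omega_{t,r}(A,B)\,\eta_r[B].
\end{equation}
Let $Y^x_s$ be the position at time $-s$ of the line from $(x,0)$, and put $A_s=\{Y^x_s:x\in A\}$. By reversibility, $(Y^x_s,\zeta_{-s})_{s\ge0}$ has law $\Prob_x$. Here and in Section \ref{sec4} all walks run backwards in this way, so that $q^\omega_s=q^\omega_{0,-s}$.

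From now on the walks use a new set of clocks, independent of $(M_t)$. We write $\mathbf E^\omega$ for the average over these clocks, with everything else held fixed.

Given $\omega$, the lines issued from $A_s\times\{-s\}$ can be coupled with independent walks until two of them meet. For independent walks, the expectation in \eqref{dual} factorizes. Hence, for $r\le-s\le0$,
\begin{equation}\label{factor}
\Big|\E\big[\eta_0[A]\mid\G_r\big]-\mathbf E^\omega\prod_{y\in A_s}\E[\eta_{-s}(y)\mid\G_r]\Big|\le\Delta_s(A),
\end{equation}
where $\Delta_s(A)=\mathbf P^\omega(|A_u|<|A_s|\text{ for some }u>s)$. Since $|A_s|$ is eventually constant, $\Delta_s(A)\to0$ as $s\to\infty$.

\section{Random walks on dynamical percolation}\label{sec3}

\subsection{What the walk remembers}
Each attempt gives the walk at most one bit of information about the environment, and this information decays exponentially.

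\begin{lemma}\label{forget}
Let $o\in V$ and $s,L\ge0$. Under $\Prob_o$, the law of $(X_s,\zeta_{s+L})$ is within total variation distance $\epsilon(L):=(\vv e^{\vv L})^{-1/2}$ of $q_s(o,\cdot)\otimes\pi$.
\end{lemma}

\begin{proof}
Write $I(\cdot\,;\cdot)$ for mutual information. If $W$ is a finite-valued function of the environment up to time $t$, then
\begin{equation}\label{shearer}
I(W;\zeta_{t+u})\le e^{-\vv u}I(W;\zeta_t).
\end{equation}
This is a form of Shearer's inequality. To prove it, enumerate the coordinates of $\zeta_t$ as $Z_1,Z_2,\dots$. They are independent, so $I(W;Z_i\mid Z_J)=I(W,Z_J;Z_i)$ is increasing in the set $J\not\ni i$. The chain rule then gives, for every set $U$,
\[
I(W;Z_U)\le\sum_{i\in U}I(W;Z_i\mid Z_1,\dots,Z_{i-1}).
\]
Let $U$ be the set of edges not refreshed in $(t,t+u]$. It is independent of $(W,\zeta_t)$ and contains each edge with probability $e^{-\vv u}$. Also, $\zeta_{t+u}$ is obtained from $(U,Z_U)$ by adding independent randomness. Averaging over $U$ proves \eqref{shearer}.

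Now condition on $(\mathcal T,\xi)$, and let $W_t$ list which attempts up to time $t$ have succeeded. An attempt increases $I(W_t;\zeta_t)$ by at most $\log2$, and between attempts \eqref{shearer} applies. So, conditionally on $(\mathcal T,\xi)$,
\[
I(W_s;\zeta_{s+L})\le\log2\sum_{t\in\mathcal T,\ t\le s}e^{-\vv(s+L-t)} .
\]
The position $X_s$ is a function of $(W_s,\mathcal T,\xi)$, and $(\mathcal T,\xi)$ is independent of $\zeta_{s+L}$. Averaging therefore gives $I(X_s;\zeta_{s+L})\le\vv^{-1}e^{-\vv L}\log2$. Pinsker's inequality finishes the proof.
\end{proof}

\subsection{Observing the environment at Poisson times}
We first record a correlation bound. If $\zeta_0$ has any product law and $\phi$ is bounded, then
\begin{equation}\label{maxcor}
\Var\big(\E[\phi(\zeta_t)\mid\zeta_0]\big)\le e^{-\vv t}\Var\phi(\zeta_t).
\end{equation}
For a single edge, put $\rho=e^{-\vv t}$. The left side equals $\rho^2\Var\phi(\zeta_0)$, and conditioning on whether the edge is refreshed gives $\Var\phi(\zeta_t)\ge\rho\Var\phi(\zeta_0)$. For finitely many edges, the conditional expectation is a tensor product of operators that preserve constants and means and have norm at most $\sqrt\rho$ on mean-zero functions. The product has the same properties; this is the tensorization of maximal correlation \cite{Wit}. The general case follows by approximation in $L^2$.

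The next lemma says that a function of the environment that can be estimated well from Poisson samples is nearly constant.

\begin{lemma}\label{sample}
Start the environment from a fixed configuration. Let $\mathcal T$ be a Poisson process of rate $1$ on $(0,\infty)$ and let $\xi$ be a random element, with $\mathcal T$, $\xi$ and the environment independent. Let $F$ be a bounded function of $(\zeta_t)_{t\ge0}$, and let $\Phi$ be a bounded function of $(\mathcal T,\xi,(\zeta_t)_{t\in\mathcal T})$. Then
\[
\Var F\le C_\vv\,\E[(F-\Phi)^2],\qquad C_\vv=9\cdot25^{1/\vv}.
\]
\end{lemma}

\begin{proof}
Choose $\ell$ with $e^{-\vv\ell}=1/5$, and put $\mathcal A_k=\sigma(\mathcal T,\xi,(\zeta_t)_{t\le k\ell})$. For $k\ge1$ let
\[
F_k=\E[F\mid\mathcal A_k]-\E[F\mid\mathcal A_{k-1}],\qquad \Phi_k=\E[\Phi\mid\mathcal A_k]-\E[\Phi\mid\mathcal A_{k-1}].
\]
Put $\sigma^2=\Var F$ and $\delta^2=\E[(F-\Phi)^2]$. By orthogonality, $\sum_k\E F_k^2=\sigma^2$ and $\sum_k\E(F_k-\Phi_k)^2\le\delta^2$.

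Let $J_k\in\mathcal A_0$ be the event that $\mathcal T$ has no point in $((k-1)\ell,(k+1)\ell)$. On $J_k$, and given $\mathcal A_{k-1}$, the variable $\E[\Phi\mid\mathcal A_{k+1}]$ is a function of $\zeta_{(k+1)\ell}$ alone. Given $\mathcal A_{k-1}$, the configuration $\zeta_{k\ell}$ has a product law. Hence \eqref{maxcor} yields
\[
\E[\Phi_k^2\mid\mathcal A_{k-1}]\le\tfrac15\,\E[\Phi_k^2+\Phi_{k+1}^2\mid\mathcal A_{k-1}]\quad\text{on }J_k .
\]
In the seminorm $\|(b_k)\|^2=\sum_{k\ge1}\E[b_k^2\one_{J_k}]$, this gives $\|(\Phi_k)\|\le\frac12\|(\Phi_{k+1})\|$.

On the other hand, each $F_k$ is independent of $\mathcal T$, and $\Prob(J_k)=e^{-2\ell}$. So $\|(F_k)\|=e^{-\ell}\sigma$ and $\|(F_{k+1})\|\le e^{-\ell}\sigma$. By the triangle inequality,
\[
e^{-\ell}\sigma-\delta\le\|(\Phi_k)\|\le\tfrac12\|(\Phi_{k+1})\|\le\tfrac12(e^{-\ell}\sigma+\delta).
\]
Thus $\sigma\le3e^{\ell}\delta$.
\end{proof}

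\section{Stationary measures}\label{sec4}

\subsection{The measures $\mu_\alpha$}
Fix $\alpha\in\Har$. Let $\nu_\alpha$ be the law under which $\zeta\sim\pi$ and, given $\zeta$, the opinions are independent with means $\alpha(x,\zeta)$.

For finite $A$, choose one $x$ from each group of lines $Y^x$, $x\in A$, that eventually coalesce. Let $\Pi_A$ be the product of the corresponding limits $\alpha_\infty(Y^x)$. Then $\prod_{y\in A_s}\alpha(y,\zeta_{-s})\to\Pi_A$ in $L^1$. Start the process from $\nu_\alpha$ at time $-s$. By \eqref{dual}, for every bounded measurable $\phi$,
\[
\int\phi(\zeta)\,\eta[A]\,\mathrm d\nu_\alpha S(s)=\E\Big[\phi(\zeta_0)\prod_{y\in A_s}\alpha(y,\zeta_{-s})\Big]\xrightarrow{s\to\infty}\E[\phi(\zeta_0)\Pi_A].
\]
So $\nu_\alpha S(s)$ converges weakly. We define $\mu_\alpha$ to be its limit, which satisfies
\begin{equation}\label{mualpha}
\int\phi(\zeta)\,\eta[A]\,\mathrm d\mu_\alpha=\E[\phi(\zeta_0)\Pi_A].
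\end{equation}
Taking $A=\{x\}$ gives $\mu_\alpha(\eta(x)=1\mid\zeta)=\alpha(x,\zeta)$.

By \eqref{dual}, $S(t)$ maps $\phi(\zeta)\eta[A]$ to a sum $\sum_B\phi_B(\zeta)\eta[B]$ with $\sum_B|\phi_B|\le\|\phi\|_\infty$. Dominated convergence then shows that $\mu_\alpha S(t)=\lim_s\nu_\alpha S(s+t)=\mu_\alpha$. Hence $\mu_\alpha$ is stationary.

\subsection{The remote past of a stationary process}
Let $\mu$ be any stationary measure, and let $(M_t)_{t\in\R}$ be the two-sided stationary process with marginal $\mu$. Put $\F_{-\infty}=\bigcap_r\F_r$ and $\G_{-\infty}=\bigcap_r\G_r$. By \eqref{markov} and \eqref{maxcor}, $\F_{-\infty}$ is independent of $\omega$. Define
\[
h_t(x)=\E[\eta_t(x)\mid\G_{-\infty}],\qquad g_t(x)=\E[\eta_t(x)\mid\F_{-\infty}]=\E[h_t(x)\mid\F_{-\infty}].
\]
By \eqref{dual} and backward martingale convergence,
\begin{equation}\label{hlim}
h_t(x)=\lim_{r\to-\infty}\sum_yq^\omega_{t,r}(x,y)\eta_r(y)\quad\text{in }L^2.
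\end{equation}
In particular, $h_t(x)$ is $\F_t$-measurable. Conditioning \eqref{dual} on $\G_{-\infty}$ gives
\begin{equation}\label{heat}
h_t(x)=\sum_yq^\omega_{t,r}(x,y)h_r(y),\qquad r\le t.
\end{equation}

There is no formal reason for $\G_{-\infty}$ to equal $\F_{-\infty}\vee\sigma(\omega)$. The following proposition shows that $h$ is nevertheless determined by $\omega$ and $g$.

\begin{proposition}\label{key}
For all $t$ and $x$ we have $g_t(x)=g_0(x)=:g(x)$ almost surely. Moreover, if $X$ is a walk started from $(o,0)$, where $o\in V$, then
\begin{equation}\label{keyeq}
h_{-s}(X_s)-g(X_s)\xrightarrow{s\to\infty}0\quad\text{in }L^2.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: A variance bound.} By \eqref{heat}, the values of $h$ along a walk form a bounded martingale. So the limit
\[
w_t(x)=\lim_{r\to-\infty}\sum_yq^\omega_{t,r}(x,y)\big(h_r(y)-h_t(x)\big)^2
\]
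exists in $L^1$. It is $\F_t$-measurable and lies in $[0,1]$.

Fix $r<t$ and condition on $\F_r$. By \eqref{heat}, $F=h_t(x)$ is then a function of $(\zeta_u)_{r\le u\le t}$. Let $Y$ be the position at time $r$ of a walk from $(x,t)$. Then $\Phi=h_r(Y)$ depends on the environment only through its values at the attempt times of this walk. Lemma \ref{sample} gives
\[
\Var(h_t(x)\mid\F_r)\le C_\vv\,\E\big[(h_r(Y)-h_t(x))^2\mid\F_r\big].
\]
Taking expectations and letting $r\to-\infty$, we obtain
\begin{equation}\label{varbound}
\E\big[(h_t(x)-g_t(x))^2\big]\le C_\vv\,\E[w_t(x)].
\end{equation}

\noindent\textbf{Step 2: Evaluation along the walk.} Let $N_s=h_{-s}(X_s)$, and let $N$ be the $L^2$-limit of this martingale. Then
\[
\delta_s:=\E[(N-N_s)^2]=\E[w_{-s}(X_s)]
\]
decreases to $0$. Fix $L>0$. With probability $e^{-L}$, independently of $(M_t)$ and $X_s$, the walk makes no attempt in $(s,s+L]$, and then $X_{s+L}=X_s$. Therefore
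\begin{equation}\label{wait}
\E[w_{-s-L}(X_s)]\le e^L\delta_s,\qquad \E\big[(h_{-s-L}(X_s)-N_s)^2\big]\le e^L\delta_s .
\end{equation}

By \eqref{markov}, the conditional law of $X_s$ given $\F_{-s-L}$ depends only on $\zeta_{-s-L}$. So Lemma \ref{forget} shows that, for any $\F_{-s-L}$-measurable variables $Z(y)\in[0,1]$,
\[
\Big|\E[Z(X_s)]-\sum_yq_s(o,y)\E[Z(y)]\Big|\le\epsilon(L).
\]
Apply this to $Z=(h_{-s-L}-g_{-s-L})^2$ and to $Z=w_{-s-L}$, and use \eqref{varbound} in between. With the first bound in \eqref{wait}, we get
\[
\E\big[(h_{-s-L}(X_s)-g_{-s-L}(X_s))^2\big]\le\epsilon(L)+C_\vv\big(\epsilon(L)+e^L\delta_s\big).
\]
The second bound in \eqref{wait} now gives
\begin{equation}\label{close}
\limsup_{s\to\infty}\|N-g_{-s-L}(X_s)\|_2\le\kappa(L):=\sqrt{(1+C_\vv)\epsilon(L)} .
\end{equation}

\noindent\textbf{Step 3: Independence of time.} The walk is independent of $\F_{-\infty}$, and $\E[N\mid\F_{-\infty}]=g_0(o)$. Conditioning in \eqref{close} gives
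\[
\limsup_{s\to\infty}\Big\|g_0(o)-\sum_yq_s(o,y)g_{-s-L}(y)\Big\|_2\le\kappa(L).
\]
Let $u>0$. We use this inequality once with $L+u$ in place of $L$, and once, by stationarity, with all times shifted by $-u$. The same sum appears in both, so
\[
\|g_0(o)-g_{-u}(o)\|_2\le\kappa(L+u)+\kappa(L)\xrightarrow{L\to\infty}0 .
\]
As $o$ is arbitrary and the process is stationary, $g_t$ does not depend on $t$. Letting $L\to\infty$ in \eqref{close} then proves \eqref{keyeq}.
\end{proof}

We note two consequences. Averaging \eqref{keyeq} over the walk, and then conditioning on $\F_{-\infty}$, gives
\begin{equation}\label{hg}
h_0(x)=\lim_{s\to\infty}\sum_yq_s^\omega(x,y)g(y),\qquad g(x)=\lim_{s\to\infty}\sum_yq_s(x,y)g(y)\quad\text{in }L^2 .
\end{equation}
Next, let $r\to-\infty$ and then $s\to\infty$ in \eqref{factor}, and apply \eqref{keyeq} to each line $Y^x$, $x\in A$. This gives
\begin{equation}\label{moments}
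\E\big[\eta_0[A]\mid\G_{-\infty}\big]=\lim_{s\to\infty}\mathbf E^\omega h_{-s}[A_s]=\lim_{s\to\infty}\mathbf E^\omega g[A_s]\quad\text{in }L^1 .
\end{equation}

\subsection{Characterization of stationary measures}
\begin{proof}[Proof of Theorem \ref{main}, parts 1 and 2]
\textbf{Step 1: $\mu$ is extremal if and only if $g$ is deterministic.} Suppose that $g$ is deterministic. Multiplying \eqref{moments} by $\phi(\zeta_0)$ and taking expectations shows that
\begin{equation}\label{det}
\mu=\lim_{s\to\infty}(\pi^{\mathrm{site}}_g\otimes\pi)S(s).
\end{equation}
Also, $\E[\eta_0(x)\mid\F_{-s}]\to g(x)$ means that $S(s)$ applied to the function $\eta(x)$ converges in $L^2(\mu)$ to the constant $g(x)$. The same then holds in $L^2(\mu')$ for every stationary $\mu'\le C\mu$. So $\mu'$ has the same $g$, and $\mu'=\mu$ by \eqref{det}. Thus $\mu$ is extremal.

Suppose instead that some event $D=\{g(x)>b\}$ has probability in $(0,1)$. The process $(M_t,g_t(x))$ is stationary and $g_t=g$, so the law of $M_t$ given $D$ does not depend on $t$. As $D\in\F_{-\infty}$, the Markov property shows that this law is stationary. The same holds for $D^c$. The two laws have densities $\E[g(x)\mid D]>b\ge\E[g(x)\mid D^c]$ at $x$, so $\mu$ is not extremal.

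\medskip\noindent\textbf{Step 2: Convergence from product measures.} Take $\mu=\mu_\alpha$ with $\alpha\in\Har$. By \eqref{markov},
\[
\E[h_{-s}(y)\mid(\zeta_u)_{u\ge-s}]=\alpha(y,\zeta_{-s}).
\]
Since $g$ is independent of $\omega$, also $\E[g(y)\mid\omega]=\bar\alpha(y)$. Conditioning \eqref{keyeq} on $X_s$ and $(\zeta_u)_{u\ge-s}$ gives $\alpha(X_s,\zeta_{-s})-\bar\alpha(X_s)\to0$. That is,
\begin{equation}\label{abar}
\bar\alpha(X_s)\to\alpha_\infty(X)\quad\text{in }L^2 .
\end{equation}
Hence $\bar\alpha[A_s]\to\Pi_A$ in $L^1$. By \eqref{dual} and \eqref{mualpha}, $(\pi^{\mathrm{site}}_{\bar\alpha}\otimes\pi)S(s)\to\mu_\alpha$. This proves part 1.

\medskip\noindent\textbf{Step 3: Under $\mu_\alpha$, $g$ is deterministic if and only if $\alpha\in\Har^*$.} Let $X,X'$ be walks from $(x,0)$ and $(x',0)$, independent given $\omega$. Write $\alpha_\infty$ and $\alpha'_\infty$ for the two limits, and let $\mathcal E_s$ be the event that the walks meet at some time $u\ge s$. By \eqref{hlim},
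\[
\E[h_0(x)h_0(x')]=\lim_{s\to\infty}\E[\eta_{-s}(X_s)\eta_{-s}(X'_s)].
\]
Given $\zeta_{-s}$, the configuration $\eta_{-s}$ is independent of $(X_s,X_s')$, and its two-point function is given by \eqref{mualpha}. Two ancestral lines can be built from two conditionally independent walks by letting the second follow the first once they meet. So the Markov property of the pair of walks and the environment at time $s$ gives
\[
\E[\eta_{-s}(X_s)\eta_{-s}(X'_s)]=\E_{x,x'}\big[\alpha_\infty\alpha'_\infty\one_{\mathcal E_s^c}+\alpha_\infty\one_{\mathcal E_s}\big].
\]
Moreover, $\E[h_0(x)\mid\omega]=\mathbf E^\omega\alpha_\infty$ by \eqref{hg} and \eqref{abar}, and likewise for $x'$. Since $\mathcal E_s\downarrow\mathcal E$, we arrive at
\begin{equation}\label{cov}
\E\big[\operatorname{Cov}(h_0(x),h_0(x')\mid\omega)\big]=\E_{x,x'}\big[\alpha_\infty(1-\alpha'_\infty)\one_{\mathcal E}\big].
\end{equation}

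If $\alpha\in\Har^*$, take $x=x'$ in \eqref{cov}. Then $h_0(x)$ is a function of $\omega$, so $g(x)=\E[h_0(x)\mid\F_{-\infty}]$ is deterministic. Conversely, if $g$ is deterministic, then $h_0$ is a function of $\omega$ by \eqref{hg}. By \eqref{cov}, and by the same identity with $x$ and $x'$ exchanged,
\[
\alpha_\infty(1-\alpha_\infty')=\alpha'_\infty(1-\alpha_\infty)=0\quad\text{a.s. on }\mathcal E .
\]
This says that $\alpha\in\Har^*$.

\medskip\noindent\textbf{Step 4: Conclusion.} By Steps 1 and 3, $\mu_\alpha$ is extremal exactly when $\alpha\in\Har^*$. Now let $\mu\in\mathcal I_e$ and put $\alpha(x,\zeta)=\mu(\eta(x)=1\mid\zeta)$. By \eqref{dual} and \eqref{markov},
\[
\alpha(x,\zeta_0)=\E\Big[\sum_yq_s^\omega(x,y)\alpha(y,\zeta_{-s})\,\Big|\,\zeta_0\Big],
\]
so $\alpha\in\Har$. By Step 1, $g$ is deterministic, and so $g=\bar\alpha$. Then \eqref{det} and Step 2 give $\mu=\mu_\alpha$.
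\end{proof}

\subsection{Domains of attraction}
\begin{proof}[Proof of Theorem \ref{main}, part 3]
Let $h$ be the field associated with $\mu_\alpha$. As $g=\bar\alpha$, \eqref{hg} shows that $h$ is a function of $\omega$. Start the process at time $-t$ from $\eta\sim\nu$, and for $s\le t$ put
\[
u^t_s(y)=\E[\eta_{-s}(y)\mid\G_{-t}]=\sum_zq^\omega_{-s,-t}(y,z)\eta(z).
\]
By \eqref{hg}, condition \eqref{attr} is equivalent to $u_0^t(x)\to h_0(x)$ in $L^2$.

Assume that this holds for all $x$. By stationarity of $\omega$, $u^t_s(y)\to h_{-s}(y)$ for all $s$ and $y$. Take $r=-t$ in \eqref{factor}, and let $t\to\infty$ and then $s\to\infty$. We find that $\E[\eta_0[A]\mid\G_{-t}]$ converges in $L^1$ to the limit in \eqref{moments}. Hence $(\nu\otimes\pi)S(t)\to\mu_\alpha$.

Conversely, assume this convergence. The edge marginal is $\pi$ at all times, so the convergence also holds against $\phi(\zeta)\eta[A]$ for bounded measurable $\phi$. By Jensen's inequality, for $s\le t$,
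\[
\Big\|u_0^t(x)-\sum_yq_s^\omega(x,y)\bar\alpha(y)\Big\|_2\le\Big\|\sum_yq_s^\omega(x,y)\big(\eta_{-s}(y)-\bar\alpha(y)\big)\Big\|_2 .
\]
By \eqref{markov}, as $t\to\infty$ the right side tends to its value for the stationary process with marginal $\mu_\alpha$. That value tends to $0$ as $s\to\infty$, by \eqref{hlim} and \eqref{hg}. Therefore $u^t_0(x)\to h_0(x)$.
\end{proof}

\section{Collisions and harmonic functions}\label{sec5}

We return to the model with range $R$, and let the walks run forwards in time. In Sections \ref{secreg}--\ref{sectrans}, $G$ has bounded degrees.

\subsection{Regeneration times}\label{secreg}
An attempt made from $z$ \emph{examines} all edges of $E(z,R)$. An examined edge is \emph{held} until its next refresh, and a time is \emph{clean} if no edge is held. We use two standard facts; see \cite{PSS} and \cite[Section 4.1]{Ast}.

First, suppose that $\zeta_0\sim\pi$. Given the history of the attempts, the examined values and the held edges, the edges that are not held are independent Bernoulli($p$) variables. So at a clean stopping time of this history, the walk restarts from its current position in a fresh stationary environment. The same is true for two walks at a time that is clean for both.

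Second, the number of held edges is dominated by a chain that goes up by $\max_z|E(z,R)|$ at rate $1$, and goes down by one at $\vv$ times its value. It follows that $\inf_{x,t}\Prob_x(t\text{ is clean})>0$. Let $\sigma$ be the first clean time after the first attempt, and let $0=\tau_0<\tau_1<\cdots$ be the clean integer times. Then $\sigma$, $\tau_1$ and the numbers of attempts up to these times have exponential moments, uniformly in the starting point.

Define $K(x,y)=\Prob_x(X_\sigma=y)$. Note that $K(x,y)\ge c$ for neighbours $x,y$.

\begin{lemma}\label{K}
The map $\alpha\mapsto\bar\alpha$ is a bijection from $\Har$ onto $\{f:V\to[0,1]:Kf=f\}$.
\end{lemma}

\begin{proof}
The map is injective by Theorem \ref{main}. By \eqref{abar}, $\E_y[\bar\alpha(X_t)]\to\bar\alpha(y)$ for each $y$. Restarting the walk at time $\sigma$ gives $K\bar\alpha=\bar\alpha$.

Conversely, let $Kf=f$, and let $Z$ be the upper limit of $f(X_t)$ as $t\to\infty$ along clean times. Martingale convergence for the chain $K$ gives $\E_xZ=f(x)$. If at time $u$ we release all held edges, the clean times are unchanged once these finitely many edges have been refreshed. So $Z$ is invariant under time shifts. Hence $\alpha(x,\zeta)=\E_x^\zeta Z$ belongs to $\Har$, and $\bar\alpha=f$.
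\end{proof}

\subsection{A criterion for finitely many collisions}
\begin{proposition}\label{crit}
Suppose that $\int_0^\infty\|q_t(x,\cdot)\|_2^2\,\mathrm dt<\infty$ for every $x$, the norm being that of $\ell^2(V)$. Then $\Prob_{x,x'}(\mathcal E)=0$ for all $x,x'$, and so $\Har^*=\Har$.
\end{proposition}

\begin{proof}
Let $\gamma(y,y')=\Prob_{y,y'}(X_t=X_t'\text{ for some }t\ge0)$. Under $\mu_{1/2}$, the covariance of $\eta(y)$ and $\eta(y')$ is $\gamma(y,y')/4$. By \eqref{hg} and Jensen's inequality, the associated $g$ satisfies
\begin{equation}\label{varg}
4\Var g(x)\le\liminf_{s\to\infty}\sum_{y,y'}q_s(x,y)q_s(x,y')\gamma(y,y').
\end{equation}
We show that the right side is zero. Then $g$ is deterministic, so $1/2\in\Har^*$, which is the claim.

\medskip\noindent\textbf{Comparison with separate environments.} Under $\widetilde\Prob_{y,y'}$, let the two walks move in independent stationary environments. With $\mathcal T,\mathcal T'$ their attempt times, put
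\[
\Sigma_r=\sum_{u\in\mathcal T,\ t\in\mathcal T',\ u,t>r}e^{-\vv|t-u|}\,\one\{\operatorname{dist}(X_{u-},X'_{t-})\le2R\}.
\]
We claim that
\begin{equation}\label{gammabound}
\gamma(y,y')\le C\,\widetilde\E_{y,y'}[\min(1,\Sigma_0)].
\end{equation}
If the walks meet, then with conditional probability $1-e^{-1}$ their next attempts are within one time unit of each other, and in that case $\Sigma_0\ge e^{-\vv}$. So $\widetilde\Prob_{y,y'}(\text{the walks meet})$ satisfies the bound in \eqref{gammabound}. This settles the case $p=1$.

For $p<1$, condition on $(\mathcal T,\xi)$ for both walks. In both models the trajectories are the same function of the successive examined values. Given the earlier values, the edges examined at time $t$ are independent, and each has law
\[
\rho\,\delta_i+(1-\rho)\mathrm{Ber}(p),\qquad\rho=e^{-\vv(t-u)}.
\]
Here $u$ is the time of the last examination of the edge and $i$ is the value seen then, with $\rho=0$ if there was none. In the shared environment we count examinations by either walk, and in separate environments only those by the same walk.

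The two laws differ only if the other walk examined the edge last. Let $\rho$ be the value for the shared environment, which is the larger of the two. If the observed state has Bernoulli probability $\theta\in\{p,1-p\}$, the ratio of its shared to its separate probability is at least
\[
\frac{(1-\rho)\theta}{\rho+\theta}\ge1-\frac{2\rho}{\theta}.
\]
Two attempts have a bounded number of examined edges in common, and none unless they are made within distance $2R$. So, up to any finite time, the likelihood ratio of the shared model to the separate one is at least $1-C\Sigma_0$. Consequently
\[
1-\gamma(y,y')\ge\widetilde\E_{y,y'}\big[(1-C\Sigma_0)_+\one\{\text{the walks never meet}\}\big],
\]
and \eqref{gammabound} follows.

\medskip\noindent\textbf{Averaging.} Condition a walk from $x$ to make no attempt in $(s,s+L]$, an event of probability $e^{-L}$. By Lemma \ref{forget}, its evolution after time $s+L$ is within total variation distance $\epsilon(L)$ of that of a walk started from $q_s(x,\cdot)\otimes\pi$. Applying this to both walks, we see from \eqref{gammabound} that the sum in \eqref{varg} is at most
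\[
C\big(2\epsilon(L)+e^{2L}\,\widetilde\E_{x,x}\Sigma_{s+L}\big).
\]
By independence, bounded degrees and the Cauchy--Schwarz inequality,
\[
\widetilde\E_{x,x}\Sigma_r\le C\int_r^\infty\!\!\int_r^\infty e^{-\vv|t-u|}\|q_u(x,\cdot)\|_2\|q_t(x,\cdot)\|_2\,\mathrm du\,\mathrm dt\le C\int_r^\infty\|q_t(x,\cdot)\|_2^2\,\mathrm dt .
\]
Now let $s\to\infty$ and then $L\to\infty$.
\end{proof}

\subsection{Transitive graphs}\label{sectrans}
We use the following known facts about a connected, locally finite, transitive graph $G$.
\begin{itemize}
\item[(T1)] If $G$ is recurrent, it has at most quadratic growth \cite[Section 5]{Woe}. By Trofimov's theorem \cite{Tro}, there are then a group $\Gamma$ of automorphisms with finitely many orbits and a $\Gamma$-invariant partition of $V$ into finite blocks, such that the action induced on the blocks is a free action of $\Z^d$ with $d\le2$.
\item[(T2)] If $G$ is transient, it has at least cubic growth and satisfies the Nash inequality $\|f\|_2^{10/3}\le C\|f\|_1^{4/3}\sum_{\{z,z'\}\in E}(f(z)-f(z'))^2$ for $f\in\ell^1(V)$ \cite[Sections 4, 5 and 14]{Woe}.
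\item[(T3)] If $G$ has subexponential growth, it is amenable and hence unimodular \cite{SW}. If $G$ is unimodular, the mass transport principle shows that every automorphism-invariant stochastic matrix is doubly stochastic.
\item[(T4)] Let $K$ be an irreducible invariant stochastic matrix whose rows have finite entropy. All bounded $K$-harmonic functions are constant if and only if the entropy of $K^n(o,\cdot)$ is $o(n)$ \cite{KW}.
\end{itemize}
The walk need not be reversible when $R\ge2$, and the proof below does not assume that it is.

\begin{proof}[Proof of Theorem \ref{trans}]
\textbf{The recurrent case.} Fix $o\in V$, and use (T1) to index the blocks that meet $\Gamma o$ by $\Z^d$. The $\Gamma$-orbit of $X_{\tau_k}$ is an irreducible finite Markov chain. Consider the successive times $\tau_k$ at which $X_{\tau_k}\in\Gamma o$. Between them, the increments of time and of the block index are i.i.d.\ and have exponential moments.

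By the central limit theorem for renewal-reward processes, the block index at the last such time before $n$ is within $O(\sqrt n)$ of a deterministic point, in probability. The distance travelled since that time is tight. As $d\le2$, for each $\varepsilon>0$ there are sets $V_n$ with $|V_n|\le C_\varepsilon n$ and $\Prob_o(X_n\in V_n)\ge1-\varepsilon$. Put $\tilde q_n(z)=\Prob_o(X_n=z,\ n\text{ is clean})$. For small $\varepsilon$ we get $\sum_{z\in V_n}\tilde q_n(z)\ge c$, and so $\sum_z\tilde q_n(z)^2\ge c/n$.

Under $\Prob_{o,o}$, let $D_n$ be the event that $X_n=X'_n$ and that $n$ is clean for both walks. The walks are independent and identically distributed given $\zeta_0$ and all refreshes. By Jensen's inequality,
\[
\Prob_{o,o}(D_n)\ge\sum_z\tilde q_n(z)^2\ge c/n .
\]
Let $\delta=\Prob_{z,z}(X_t\ne X'_t\text{ for all }t\ge1)$, which does not depend on $z$. The events $D_n\cap\{X_t\ne X_t'\text{ for all }t\ge n+1\}$ are disjoint and have probabilities $\delta\,\Prob_{o,o}(D_n)$. Since $\sum_n1/n=\infty$, we must have $\delta=0$.

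Let $x,y$ be neighbours. Under $\Prob_{x,x}$, with positive probability the walks are at $x$ and $y$ at time $1$ and this time is clean for both. So $\delta=0$ forces $\gamma(x,y)=1$. By duality, every stationary $\mu$ satisfies $\mu(\eta(x)\ne\eta(y))\le1-\gamma(x,y)=0$. The consensus configurations are absorbing, so $\mu$ is a mixture of $\mu_0$ and $\mu_1$. This proves part 1.

\medskip\noindent\textbf{Collisions in the transient case.} Let $G$ be transient and unimodular. By transitivity, the increments $\tau_k-\tau_{k-1}$ are i.i.d. Condition on the set of those $\tau_k$ that lie in $[0,t]$. The law of $X_t$ is then obtained from $\delta_o$ by applying one invariant stochastic matrix for each completed interval, and one for the last, incomplete interval. By (T3), all these matrices are doubly stochastic. Any doubly stochastic $\Lambda$ satisfies
\[
\|f\|_2^2-\|f\Lambda\|_2^2=\frac12\sum_{w,z,z'}\Lambda(z,w)\Lambda(z',w)\big(f(z)-f(z')\big)^2\ge0 .
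\]
For an interval of length one, $\Lambda(z,z)\ge c$ and $\Lambda(z',z)\ge c$ for neighbours $z,z'$. By (T2), such a matrix lowers $\|f\|_2^2$ by at least $c\|f\|_2^{10/3}$ for every probability vector $f$.

Let $m_t$ count the completed intervals of length one. Iterating, we find that the conditional law of $X_t$ has squared norm at most $C(1+m_t)^{-3/2}$. Cram\'er's bound gives $\Prob(m_t<ct)\le Ce^{-ct}$, so by convexity
\[
\|q_t(o,\cdot)\|_2^2\le C\,\E[(1+m_t)^{-3/2}]\le C(1+t)^{-3/2}.
\]
Proposition \ref{crit} now gives $\Har^*=\Har$.

\medskip\noindent\textbf{Harmonic functions.} The matrix $K$ is invariant and irreducible, and its steps have finite mean length. Let $Z_n\sim K^n(o,\cdot)$ and $\ell_n=\operatorname{dist}(o,Z_n)$, so that $\E\ell_n\le Cn$. The entropy of $Z_n$ is at most the entropy of $\ell_n$ plus $\E\log|B(o,\ell_n)|$. It is therefore finite, and it is $o(n)$ if $G$ has subexponential growth. In that case $\Har$ consists of constants, by (T4) and Lemma \ref{K}. With (T3) and the previous paragraph, this proves part 2.

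If $G$ is unimodular and nonamenable, the matrix $P$ of simple random walk has norm less than $1$ on $\ell^2(V)$. Since $K\ge cP$ entrywise and $K$ is doubly stochastic, $\|K\|\le c\|P\|+1-c<1$. The entropy of $Z_n$ is thus at least $-n\log\|K\|$. By (T4) and Lemma \ref{K}, $\Har$ contains non-constant functions. This completes part 3.
\end{proof}

\subsection{Range one}
\begin{proof}[Proof of Theorem \ref{rangeone}]
For $R=1$, the process $(X_t,\zeta_t)$ is reversible for the measure $m=\deg\otimes\,\pi$. Let $P_t$, $\mathcal L$ and $\mathcal D$ be its semigroup, generator and Dirichlet form on $L^2(m)$. Dynamical percolation has spectral gap at least $\vv$, so
\begin{align*}
\mathcal D(f)\ge{}&\sum_{\{x,y\}\in E}\int\zeta(\{x,y\})\big(f(x,\zeta)-f(y,\zeta)\big)^2\,\pi(\mathrm d\zeta)\\
&+\vv\sum_x\deg(x)\Var_\pi f(x,\cdot).
\end{align*}
Write $\bar f(x)-\bar f(y)$ as the sum of $\bar f(x)-f(x,\zeta)$, $f(x,\zeta)-f(y,\zeta)$ and $f(y,\zeta)-\bar f(y)$. Square, and integrate over the event that $\{x,y\}$ is open, which has probability $p$. Summing over the edges gives
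\begin{equation}\label{dirichlet}
\sum_{\{x,y\}\in E}\big(\bar f(x)-\bar f(y)\big)^2+\sum_x\deg(x)\Var_\pi f(x,\cdot)\le C\,\mathcal D(f).
\end{equation}

1. Let $\alpha\in\Har$, and let $\phi:V\to\R$ have finite support. Write $z,z'$ for points of $V\times\Omega_{\mathrm{edge}}$. By symmetry of $P_t$ and the identity $P_t\alpha=\alpha$,
\begin{align*}
\langle\phi\alpha,(1-P_t)(\phi\alpha)\rangle&=\frac12\iint\alpha(z)\alpha(z')\big(\phi(z)-\phi(z')\big)^2P_t(z,\mathrm dz')\,m(\mathrm dz)\\
&\le\langle\phi,(1-P_t)\phi\rangle .
\end{align*}
Dividing by $t$ and letting $t\to0$ gives
\[
\mathcal D(\phi\alpha)\le\mathcal D(\phi)=p\sum_{\{x,y\}\in E}(\phi(x)-\phi(y))^2 .
\]
As $G$ is recurrent, we can let $\phi\to1$ pointwise while the last sum tends to $0$. Then \eqref{dirichlet} shows that $\alpha$ is constant. The description of $\mathcal I_e$ follows from Theorem \ref{main}.

2. Fix $o\in V$. As $G$ is transient, $\phi(o)^2\le C_o\sum_{\{x,y\}\in E}(\phi(x)-\phi(y))^2$ for all $\phi\in\ell^2(V)$. Let $\psi(x,\zeta)=\one\{x=o\}/\deg(o)$. By \eqref{dirichlet},
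\[
\langle\psi,f\rangle^2=\bar f(o)^2\le CC_o\,\mathcal D(f).
\]
For $\lambda>0$, take $f=(\lambda-\mathcal L)^{-1}\psi$. Then $\mathcal D(f)\le\langle\psi,f\rangle$, so $\langle\psi,(\lambda-\mathcal L)^{-1}\psi\rangle\le CC_o$. Letting $\lambda\to0$, the spectral theorem gives $\int_0^\infty\|P_t\psi\|^2_{L^2(m)}\,\mathrm dt<\infty$.

The function $P_t\psi$ is the density of $(X_t,\zeta_t)$ under $\Prob_o$ with respect to $m$. Hence
\[
\|q_t(o,\cdot)\|_2^2\le\max_x\deg(x)\cdot\|P_t\psi\|_{L^2(m)}^2 ,
\]
and Proposition \ref{crit} applies.
\end{proof}

\section{Coexistence created by the environment}\label{sec6}

\begin{proof}[Proof of Proposition \ref{example}]
\textbf{The graph.} The \emph{hubs} are the pairs $(n,j)$ with $n\ge1$ and $0\le j\le n$, and $n$ is the \emph{level}. A \emph{plain link} from a hub of level $n$ to one of level $n+1$ consists of $m_n=2^{n^2}$ paths of length two, each with its own middle vertex. A \emph{decorated link} is the same, except that $n$ leaves are attached to every middle vertex. Place a plain link from $(n,j)$ to $(n+1,\max(j-1,0))$. If $j\ge1$, also place a decorated link from $(n,j)$ to $(n+1,j+1)$.

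The graph is connected and locally finite. A hub of level $n$ has at least $m_n$ edges leading up and at most $2m_{n-1}$ leading down.

\medskip\noindent\textbf{Crossing a link.} For $R=1$, an attempt depends only on the attempted edge. Suppose that the walk has just entered a middle vertex from the lower hub, and has never attempted the other edges at this vertex. Let $r$ be the probability that the next hub it visits is the upper one when the link is plain. Let $r_n$ be the same probability for a decorated link from level $n$.

In a plain link, the two hubs are equally likely whenever the two edges are in the same state. With probability $1-p$ the upper edge is closed on entry. In that case the walk returns at rate $1/2$, while the two states become equal at rate $\vv(1-p)+\vv p=\vv$. Therefore
\[
1-2r=\frac{1-p}{1+2\vv}.
\]
In a decorated link, the edges to the hubs are attempted at total rate at most $2/(n+2)$. If the lower edge is refreshed before any such attempt, the two hubs are equally likely. So $r_n\to1/2$. For simple random walk, that is for $p=1$, we have $r=r_n=1/2$.

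\medskip\noindent\textbf{The ideal walk.} Define an \emph{ideal walk} which, at each attempt from a hub, chooses an upward link uniformly and uses a fresh copy of one of its paths. The number of its attempts at a hub is dominated by a geometric variable, uniformly for large $n$.

Start the true walk from a hub of level $n$, in a stationary environment. It can be coupled with the ideal walk until it attempts, from a hub, either a downward edge or an edge already attempted. At level $k$ this has probability at most $C(m_{k-1}+1)/m_k\le C4^{-k}$. So the two walks agree forever with probability at least $1-C4^{-n}$.

Along the distinct hubs visited by the ideal walk, the level rises by one at each step. The coordinate $j$ stays at $0$ once it gets there. Otherwise, from level $k$, it goes up by one with probability $r_k/(r_k+r)$ and down by one with the remaining probability.

\medskip\noindent\textbf{The case $p<1$.} Here $r<1/2$, so $r_k/(r_k+r)\ge1/2+c$ for large $k$. Let $\alpha(x,\zeta)$ be the $\Prob_x^\zeta$-probability that $j\to\infty$ along the hubs visited. This event is invariant under time shifts, so $\alpha\in\Har$. For large $n$,
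\[
\bar\alpha((n,1))\ge c-C4^{-n}>C4^{-n}\ge\bar\alpha((n,0)).
\]
The stationary measure $\mu_\alpha$ has non-constant density, so it is not a mixture of $\mu_0$ and $\mu_1$.

\medskip\noindent\textbf{The case $p=1$.} Now $j$ is a symmetric random walk, so the ideal walk is absorbed at $j=0$ almost surely. From then on, its passage times from $(k,0)$ to $(k+1,0)$ are i.i.d., with a density and finite variance.

Take two independent ideal walks, started at any hubs and at any times. The differences between their first arrival times at $(k,0)$ eventually form a symmetric, non-lattice random walk with finite variance. They therefore lie in $[-1,1]$ for infinitely many $k$. For each such $k$, with conditional probability at least $e^{-1}$, the first walk to arrive has not yet left when the second arrives. By the conditional Borel--Cantelli lemma, the ideal walks meet almost surely.

A simple random walk reaches every sufficiently high level $n$ almost surely, and then follows an ideal walk with probability at least $1-C4^{-n}$. Letting $n\to\infty$ shows that two independent simple random walks meet almost surely.
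\end{proof}

\end{document}
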